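\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{D\!\!\!\!/\,}
\newcommand{\wh}{\widehat}
\newcommand{\nbar}{\overline{\nabla}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ga}{\mathcal{K}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textit{Proof :} }
\renewcommand{\qed}{\hfill q.e.d.\medskip}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Positivity and vanishing of the Wang-Yau mass]{On the Strict Positivity and the Vanishing of the Wang-Yau Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

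\begin{abstract}
Let $(\Omega^3,g,K)$ be a compact initial data set, bounded by an outer untrapped sphere $\Sigma$, in which every embedded sphere separates. The Wang-Yau mass of $\Sigma$ is the infimum of a non-negative energy $E(\tau)$ over a non-compact family of admissible time functions. We prove that, unless $\Omega$ is a slice of a pp-wave, there is a constant $c>0$ such that
\[
E(\tau)\geq c\int_\Sigma\Big(\sqrt{1+|\nabla\tau|^2}+|\Delta\tau|\Big)\,d\Sigma
\]
for all admissible $\tau$. In particular the mass is strictly positive. The exception is necessary: in Theorem \ref{wave} we find spheres of zero Wang-Yau mass in non-flat vacuum plane waves.
\end{abstract}


\maketitle

\section{Introduction}

Let $\Omega$ be a compact, connected and oriented spacelike hypersurface, with smooth boundary, in a four-dimensional spacetime. We write $g$ for its metric, $T$ for its future unit normal and $K(X,Y)=\<\nbar_XT,Y\>$ for its second fundamental form. The energy and momentum densities are
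\[
\mu=\tfrac12\big(R-|K|^2+(\tr K)^2\big),\qquad J=\dv\big(K-(\tr K)g\big),
\]
and we call $(\Omega,g,K)$ an \emph{initial data set} if $\mu\geq|J|$.

Throughout the paper the boundary $\Sigma=\partial\Omega$ is a $2$-sphere. Let $\sigma$ be its metric, $\Ga$ its Gauss curvature, $\nu$ its outer unit normal, $H=\dv_\Sigma\nu$ its mean curvature and $k=\tr_\Sigma K$. We assume that $\Sigma$ is \emph{outer untrapped}, that is, $H>|k|$. Its mean curvature vector $\mathcal H$ is then spacelike, with $|\mathcal H|^2=H^2-k^2$. No sign is imposed on $\Ga$. For functions defined on $\Sigma$, the symbols $\nabla$ and $\Delta$ refer to $\sigma$.

We recall the quasi-local mass of Wang and Yau \cite{WY1,WY2}. An observer is described by a function $\tau\in C^\infty(\Sigma)$. Put
\[
N=\sqrt{1+|\nabla\tau|^2},\qquad \wh\sigma=\sigma+d\tau^2,\qquad d\wh\Sigma=N\,d\Sigma .
\]
The metric $\wh\sigma$ has positive Gauss curvature if and only if
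\begin{equation}\label{convex}
\Ga N^2+\det\nabla^2\tau>0 .
\end{equation}
In this case $\wh\sigma$ is the metric of a convex surface in $\R^3$, unique up to congruence \cite{N}. We denote by $\M(\tau)$ the total mean curvature of this surface. The \emph{generalized mean curvature} of $\Sigma$ in the direction $\cosh\phi\;\nu+\sinh\phi\;T$, where $\phi\in C^\infty(\Sigma)$, is
\[
\hh(\tau,\phi)=N(H\cosh\phi+k\sinh\phi)+\<\nabla\tau,\nabla\phi\>+K(\nabla\tau,\nu),
\]
and the \emph{Wang-Yau energy} is
\begin{equation}\label{energy}
E(\tau)=\frac1{8\pi}\big(\M(\tau)-\HH(\tau)\big),\qquad \HH(\tau)=\min_\phi\int_\Sigma\hh(\tau,\phi)\,d\Sigma .
\end{equation}
For constant $\tau$ this is the Liu-Yau mass \cite{LY}. The function $\tau$ is \emph{admissible} if:
\begin{enumerate}[(i)]
\item Inequality (\ref{convex}) holds;
\item the Jang equation has a smooth solution $f$ on $\Omega$ with $f_{|\Sigma}=\tau$;
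\item $\hh(\tau,\phi_f)>0$, where $\sinh\phi_f=-\partial_\nu f/N$.
\end{enumerate}
The hypersurface $\Omega$ is kept fixed in this definition. The \emph{Wang-Yau mass} is
\[
m_{WY}(\Sigma)=\inf\{E(\tau)\ :\ \tau\text{ admissible}\}.
\]

Wang and Yau proved that $E(\tau)\geq0$ for every admissible $\tau$. One also expects a quasi-local mass to be strictly positive when the enclosed region is not flat (see \cite{Sz2}). For $m_{WY}$ this cannot be decided one observer at a time, since nothing is known to prevent a minimizing sequence from degenerating. We show that such a degeneration does occur, and that pp-waves are the only geometries in which it can bring the mass down to zero.

We say that $(\Omega,g,K)$ is a \emph{pp-wave} if it carries a nowhere vanishing vector field $Z$ with
\begin{equation}\label{pp}
\nabla Z=|Z|\,K,\qquad J(Z)=\mu|Z| .
\end{equation}
The first equation says that the null field $|Z|T-Z$ is parallel along $\Omega$. Conditions (\ref{pp}) characterize locally the spacelike slices of the metrics
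\begin{equation}\label{brinkmann}
-2\,dz\,dv+U(x,y,z)\,dz^2+dx^2+dy^2,
\end{equation}
among which is the Minkowski metric (compare \cite{BC}). Only (\ref{pp}) will be used. We measure the size of an observer by
\[
\Lambda(\tau)=\int_\Sigma\big(N+|\Delta\tau|\big)\,d\Sigma\ \geq\ |\Sigma| .
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $(\Omega,g,K)$ be an initial data set bounded by an outer untrapped sphere $\Sigma$, and suppose that every embedded $2$-sphere in $\Omega$ separates $\Omega$. If $(\Omega,g,K)$ is not a pp-wave, then there is a constant $c>0$ such that
\[
E(\tau)\geq c\,\Lambda(\tau)
\]
for every admissible $\tau$. In particular, $m_{WY}(\Sigma)>0$.
\end{theorem}

For large observers, conditions (ii) and (iii) are not needed.

\begin{theorem}\label{large}
Under the assumptions of Theorem \ref{main}, there are constants $c,C>0$ such that $E(\tau)\geq c\,\Lambda(\tau)-C$ for every $\tau$ satisfying $(\ref{convex})$.
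\end{theorem}

The last result shows that ``pp-wave'' cannot be replaced by ``flat'' in Theorem \ref{main}, even in vacuum. So the usual rigidity statement is false for the Wang-Yau mass.

\begin{theorem}\label{wave}
Let $\Omega$ be the ball $\{v=0,\ x^2+y^2+z^2\leq1\}$ in the vacuum plane wave $(\ref{brinkmann})$ with $U=1+\eps(x^2-y^2)$, whose curvature vanishes nowhere. If $\eps>0$ is small, then $\Sigma$ is outer untrapped and has positive Gauss curvature, the function $\tau=\lambda z$ is admissible for all large $\lambda$, and $E(\lambda z)=O(\lambda^{-1})$. Hence $m_{WY}(\Sigma)=0$.
\end{theorem}

\begin{remark}
{\rm Conditions (\ref{pp}) force $\mu=|J|$ everywhere. If $K=0$, they force $g$ to be flat. So Theorem \ref{main} gives $m_{WY}(\Sigma)>0$ as soon as $\mu>|J|$ at one point, and also for all non-flat time-symmetric data. Since $\Lambda(\tau)$ controls $\Delta\tau$ in $L^1$, it shows moreover that minimizing sequences are precompact, modulo constants, in $W^{1,p}(\Sigma)$ for $p<2$.

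The topological assumption holds when $b_1(\Omega)=0$, for instance when $\Omega$ is a ball. It is used only in Lemma \ref{null}, and we have not been able to remove it. We do not claim that every sphere in a pp-wave has zero mass.}
\end{remark}

To our knowledge, earlier lower bounds for $E(\tau)$ either depend on the observer or restrict it. Miao, Tam and Xie \cite{MTX} and Chen, Wang and Yau \cite{CWY} gave conditions under which a critical point of $E$ is a local minimum, and \cite{CWY} also compares axially symmetric observers. Alaee, Khuri and Yau \cite{AKY1} bounded $E(\tau)$ from below by the area of an enclosed horizon, with a factor which depends on $\tau$. The role of pp-waves has a precedent: Szabados \cite{Sz1} showed that they are the zero-mass configurations of the Dougan-Mason construction.

Our starting point is the proof by Hijazi, Montiel and Raulot \cite{HMR} of the inequality $\int|\mathcal H|\leq\int H_0^2/|\mathcal H|$, which builds on \cite{HM}. They apply the spinorial Reilly formula on a Jang graph, prescribe one chiral half of a harmonic spinor on the boundary, and eliminate the other half by completing a square. This mechanism has recently led to upper bounds for the total mean curvature of fill-ins \cite{Ba,R}. We use the fact that it needs only an inequality for the boundary term, and no curvature condition. We keep the interior terms which are usually discarded and bound them below by a boundary integral, uniformly over \emph{all} graphs. This allows us to increase the generalized mean curvature by a definite amount and still apply the argument. Together with the extension of Shi and Tam \cite{ST}, it gives a positive lower bound for observers of bounded size.

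Large observers are compared with null ones. The energy of a null observer was introduced by Alaee, Khuri and Yau \cite{AKY2}, and we estimate it as they do, by the level set formula of Hirsch, Kazaras and Khuri \cite{HKK}, which extends that of Stern \cite{St}.

\section{The Riemannian estimate}

\subsection{Spinors on a Manifold with Boundary}

Let $(M,g)$ be a compact, connected and oriented Riemannian $3$-manifold with boundary, equipped with a spin structure. We denote by $\gamma$ the Clifford multiplication and by $D$ the Dirac operator. On a surface with unit normal $\nu$ and mean curvature $H=\dv\nu$, the extrinsic Dirac operator is
\[
\D\psi=\frac H2\psi+\gamma(\nu)\sum_{j=1}^2\gamma(e_j)\nabla_{e_j}\psi ,
\]
where $\{e_1,e_2\}$ is an orthonormal tangent frame. We use the following standard facts (see \cite[Section 2]{HMR}). The operator $\D$ is formally self-adjoint and depends only on the metric and the spin structure of the surface. The orthogonal projections $P_\pm=\frac12(1\pm i\gamma(\nu))$ satisfy $\D P_\pm=P_\mp\D$. If $\nu$ is the outer normal of $\partial M$, then
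\begin{equation}\label{reilly}
\int_{\partial M}\Big(\<\D\psi,\psi\>-\frac H2|\psi|^2\Big)=\int_M\Big(|\nabla\psi|^2+\frac R4|\psi|^2-|D\psi|^2\Big).
\end{equation}
By density this holds for spinors of class $H^1$. For a function $G$ on $\partial M$ we set
\[
\mathcal Q_G(\psi)=\int_{\partial M}\Big(\<\D\psi,\psi\>-\frac G2|\psi|^2\Big)+\int_M|D\psi|^2 .
\]

\subsection{A Holographic Form of the Shi-Tam Inequality}

In the next statement nothing is assumed about the curvature of $M$, and $G$ need not be the mean curvature of its boundary.

\begin{proposition}\label{holo}
Suppose that $\Sigma=\partial M$ is a sphere of positive Gauss curvature, and let $H_0$ be the mean curvature of its isometric embedding in $\R^3$. Let $G$ be a smooth positive function on $\Sigma$ such that $\mathcal Q_G(\psi)\geq0$ for every smooth spinor field $\psi$ on $M$. Then
\[
\int_\Sigma G\leq\int_\Sigma H_0 .
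\]
\end{proposition}

\pf
Write the Euclidean metric outside the embedded surface as $dr^2+\sigma_r$, and let $H_r$ be the mean curvature of the parallel surface $\Sigma_r$. By \cite[Theorem 2.1 and Lemma 4.2]{ST}, there is a positive function $u$ on $\Sigma\times[0,\infty)$ with the following properties. The metric $u^2dr^2+\sigma_r$ is scalar flat, $u=H_0/G$ at $r=0$, $u=1+O(r^{-1})$ at infinity, and
\[
m(r)=\int_{\Sigma_r}H_r(1-u^{-1})
\]
is non-increasing. In the new metric, $\Sigma_r$ has mean curvature $G_r=H_r/u$.

Fix $r>0$ and attach the collar $C_r=\Sigma\times[0,r]$ to $M$. The two spinor bundles are identified along $\Sigma$ by means of the isometry which fixes $T\Sigma$ and sends $\nu$ to $u^{-1}\partial_r$. Let $\psi$ be of class $H^1$ and harmonic on each piece, with the same trace on both sides of $\Sigma$. Formula (\ref{reilly}) on $C_r$ gives
\begin{equation}\label{collar}
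\int_{\Sigma_r}\Big(\<\D\psi,\psi\>-\frac{G_r}2|\psi|^2\Big)=\int_{C_r}|\nabla\psi|^2+\mathcal Q_G(\psi)\geq\int_{C_r}|\nabla\psi|^2 .
\end{equation}

The transmission condition on $\Sigma$, together with $P_\pm\psi=0$ on $\Sigma_r$, is an elliptic boundary condition for $D$ \cite[Section 7]{BB}, and the two choices of sign give mutually adjoint problems. Neither has a kernel. Indeed, if $P_\pm\psi=0$ on $\Sigma_r$, then $\<\D\psi,\psi\>=0$ there. So $\psi=0$ on $C_r$ by (\ref{collar}), and $\psi=0$ on $M$ by unique continuation. Therefore, for any spinor field $\varphi$ on $\Sigma_r$, there is a $\psi$ as above with $P_+\psi=P_+\varphi$ on $\Sigma_r$.

We now complete the square as in \cite{HM,HMR}. By (\ref{collar}),
\begin{align*}
0&\leq\int_{\Sigma_r}\Big(2\,{\rm Re}\<\D P_+\varphi,P_-\psi\>-\frac{G_r}2|P_-\psi|^2-\frac{G_r}2|P_+\varphi|^2\Big)\\
&\leq\int_{\Sigma_r}\Big(\frac2{G_r}|\D P_+\varphi|^2-\frac{G_r}2|P_+\varphi|^2\Big).
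\end{align*}
The same holds with $P_-\varphi$. Add the two inequalities, and take for $\varphi$ the restriction of a unit parallel spinor of $\R^3$, so that $\D\varphi=\frac12H_r\varphi$. The result is
\[
0\leq\int_{\Sigma_r}H_r(u-u^{-1})=2m(r)+\int_{\Sigma_r}H_r\frac{(u-1)^2}u\leq2m(0)+O(r^{-1}).
\]
Letting $r\to\infty$ gives $\int_\Sigma(H_0-G)=m(0)\geq0$.
\qed

\section{Observers on spacelike surfaces}

From now on $c$ and $C$ denote positive constants which depend only on $(\Omega,g,K)$ and may change from line to line. Integrals without a hat are taken with respect to $g$ or $\sigma$.

\subsection{The Energy Density}

At a point of $\Sigma$, and for $a>0$ and $b\in\R$, let
\[
\Gamma_H(a,b)=\min_{\phi\in\R}\big\{a(H\cosh\phi+k\sinh\phi)-b\phi\big\}.
\]
The minimum is attained at
\begin{equation}\label{minimizer}
\phi_*={\rm arsinh}\frac b{a|\mathcal H|}-{\rm artanh}\frac kH,\qquad\text{and}\qquad\Gamma_H(a,b)=\sqrt{a^2|\mathcal H|^2+b^2}-b\phi_* .
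\end{equation}
An integration by parts shows that
\begin{equation}\label{HH}
\HH(\tau)=\int_\Sigma\big(\Gamma_H(N,\Delta\tau)+K(\nabla\tau,\nu)\big).
\end{equation}
We have $\partial_a\Gamma_H=\sqrt{|\mathcal H|^2+b^2/a^2}$ and $\partial_b\Gamma_H=-\phi_*$. With (\ref{minimizer}), this gives
\begin{gather}
\Gamma_H(a,b)\leq C(a+|b|)-|b|\log\big(1+|b|/a\big),\label{G1}\\
0<\partial_a\Gamma_H\leq C+|b|/a,\qquad|\partial_b\Gamma_H|\leq C(1+|b|/a).\label{G2}
\end{gather}
These estimates also hold with $H+\delta$ in place of $H$, for a fixed $\delta>0$. If $\phi$ is the minimizer for $H+\delta$, then $|b|\leq2(H+\delta)a\cosh\phi$, and $\Gamma_{H+\delta}\geq\Gamma_H+\delta a\cosh\phi$. Hence there is $c_0>0$, depending on $\delta$, such that
\begin{equation}\label{G3}
\Gamma_{H+\delta}(a,b)\geq\Gamma_H(a,b)+c_0(a+|b|).
\end{equation}

\subsection{Jang Graphs}

For $f\in C^\infty(\Omega)$ we put
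\begin{gather*}
W=\sqrt{1+|\nabla f|^2},\qquad w=\frac{\nabla f}W,\qquad\wh g=g+df^2,\\
B=\frac{\nabla^2f}W-K,\qquad X=B(w,\cdot\,).
\end{gather*}
Then $g\leq\wh g\leq W^2g$ and $d\wh\Omega=W\,d\Omega$. The Jang equation is $\tr_{\wh g}B=0$. If it holds, the Schoen-Yau identity \cite{SY} and the condition $\mu\geq|J|$ give
\begin{equation}\label{SY}
\wh R\geq|B|^2_{\wh g}+2|X|^2_{\wh g}-2\,\wh{\dv}X .
\end{equation}
Let $\tau=f_{|\Sigma}$, and let $\wh\nu$ and $\wh H$ be the outer normal and the mean curvature of $\Sigma$ with respect to $\wh g$. By \cite[Theorem 4.1]{WY2},
\begin{equation}\label{F}
F:=\wh H-X(\wh\nu)=\frac1N\,\hh(\tau,\phi_f).
\end{equation}
Note that $W=N\cosh\phi_f$ on $\Sigma$. Let
\[
e(\phi)=N(H\cosh\phi+k\sinh\phi)-\phi\,\Delta\tau,
\]
and let $\phi_\tau$ be its pointwise minimizer. We have $e''\geq\min_\Sigma(H-|k|)>0$. If $\tau$ satisfies (\ref{convex}), then (\ref{energy}) and (\ref{F}) yield
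\begin{equation}\label{split}
8\pi E(\tau)=\Big(\M(\tau)-\int_\Sigma F\,d\wh\Sigma\Big)+\int_\Sigma\big(e(\phi_f)-e(\phi_\tau)\big).
\end{equation}

Fix a spin structure on $\Omega$. For a spinor field $\psi$ of $(\Omega,\wh g)$, set
\[
I_f(\psi)=\int_\Omega\big(|\wh\nabla\psi|^2_{\wh g}+|B|^2_{\wh g}\,|\psi|^2\big)\,d\wh\Omega .
\]
Insert (\ref{SY}) in (\ref{reilly}), integrate the divergence by parts and use $|X||\psi||\wh\nabla\psi|\leq\frac12|X|^2|\psi|^2+\frac12|\wh\nabla\psi|^2$. This gives the Reilly inequality of \cite{HMR}, with the term $|B|^2$ retained: for a solution of the Jang equation, on $(\Omega,\wh g)$,
\begin{equation}\label{jangreilly}
\mathcal Q_F(\psi)\geq\tfrac14\,I_f(\psi).
\end{equation}
For admissible $\tau$, Proposition \ref{holo} with $G=F$ and (\ref{split}) recover the inequality $E(\tau)\geq0$.

\subsection{A Trace Inequality which is Uniform over all Graphs}

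\begin{proposition}\label{trace}
If $(\Omega,g,K)$ is not a pp-wave, there is $c>0$ such that, for every $f\in C^\infty(\Omega)$ and every spinor field $\psi$ of $(\Omega,\wh g)$,
\[
I_f(\psi)\geq c\int_\Sigma W^{-8}|\psi|^2\,d\wh\Sigma .
\]
\end{proposition}

\pf
\emph{Step 1: a fixed bundle.} The Lorentzian bundle $\mathcal T=\R T\oplus T\Omega$ carries the connection
\[
\nbar_YT=K(Y),\qquad\nbar_YY'=\nabla_YY'+K(Y,Y')T .
\]
Let $\bS$ be its bundle of two-component spinors, with the induced connection $\nbar$. A future unit timelike section $\xi$ of $\mathcal T$ identifies $\bS$ with the spinor bundle of $\xi^\perp$. The corresponding norm is $|\psi|_\xi^2=-\<\xi,\ell_\psi\>$, where $\ell_\psi$ is the future null vector associated with $\psi$. The choice $\xi=T$ gives the spinor bundle of $(\Omega,g)$, and $\nbar-\nabla$ is then a smooth tensor. Sobolev norms will refer to this choice.

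Given $f$, we take $\xi=WT-\nabla f$. Then
\begin{equation}\label{norms}
(2W)^{-1}|\psi|_T^2\leq|\psi|_\xi^2\leq2W|\psi|_T^2 .
\end{equation}
The map $\iota(Y)=Y-df(Y)\xi$ is an isometry from $(T\Omega,\wh g)$ onto $\xi^\perp$. So the spinors of $(\Omega,\wh g)$ are sections of $\bS$, with the norm $|\cdot|_\xi$. Direct computation gives
\begin{gather*}
\nbar_Y\xi=W\big(B(Y,w)T-B(Y)\big),\qquad|\nbar_Y\xi|=W|B(Y,\cdot\,)|_{\wh g},\\
\nbar_Y\iota(Y')-\nbar_{Y'}\iota(Y)-\iota[Y,Y']=df(Y)\nbar_{Y'}\xi-df(Y')\nbar_Y\xi .
\end{gather*}
Since $|df|_{\wh g}<1$, the projection of $\nbar$ on $\xi^\perp$ is a metric connection for $\wh g$ with torsion at most $CW|B|_{\wh g}$. By the Koszul formula it differs from $\wh\nabla$ by a tensor of the same size. The remaining part of $\nbar$ is given by $\nbar\xi$. Consequently
\[
|\nbar\psi-\wh\nabla\psi|_{\wh g,\xi}\leq CW|B|_{\wh g}\,|\psi|_\xi .
\]
Using (\ref{norms}) and $\wh g\leq W^2g$, we obtain
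\begin{equation}\label{compare}
|\nbar\psi|^2_{g,T}+|X|_g^2\,|\psi|_T^2\leq CW^5\big(|\wh\nabla\psi|^2_{\wh g,\xi}+|B|^2_{\wh g}\,|\psi|_\xi^2\big).
\end{equation}
Next, $d\log W=\omega+X$, where the one-form $\omega=K(w,\cdot\,)$ is bounded independently of $f$. Put $\psi_j=W^{-j}\psi$. Then
\[
\nbar\psi_j+j\,\omega\otimes\psi_j=W^{-j}\big(\nbar\psi-jX\otimes\psi\big).
\]
Since $W^{5-2j}\leq W$ for $j\geq2$, Inequality (\ref{compare}) gives
\begin{equation}\label{almost}
\big\|\nbar\psi_j+j\,\omega\otimes\psi_j\big\|^2_{L^2}\leq C\,I_f(\psi),\qquad j=2,3 .
\end{equation}

\emph{Step 2: compactness.} We claim that $I_f(\psi)\geq c\|\psi_3\|^2_{H^1}$. Otherwise there is a sequence of pairs $(f,\psi)$ with $\|\psi_3\|_{H^1}=1$ and $I_f(\psi)\to0$. By (\ref{almost}), $\|\psi_3\|_{L^2}$ stays away from zero, and so does $\|\psi_2\|_{L^2}\geq\|\psi_3\|_{L^2}$. Therefore $\psi_2/\|\psi_2\|_{L^2}$ and $\psi_3/\|\psi_3\|_{L^2}$ are bounded in $H^1$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to non-zero limits $\alpha$ and $\beta$, while $\omega$ converges weakly-$*$ in $L^\infty$ to some $\omega_\infty$. By (\ref{almost}),
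\[
\nbar\alpha=-2\,\omega_\infty\otimes\alpha,\qquad\nbar\beta=-3\,\omega_\infty\otimes\beta .
\]
The Sobolev embedding shows that $\alpha$ and $\beta$ are Lipschitz, and Gronwall's lemma shows that they have no zeros.

As $\psi_3$ is a positive multiple of $\psi_2$ at each point, the limits satisfy $|\alpha|\beta=|\beta|\alpha$. Thus $\beta=\rho\alpha$ for a positive Lipschitz function $\rho$, and the two equations give $d\log\rho=-\omega_\infty$. It follows that $\Psi=\rho^{-2}\alpha$ is a non-zero $\nbar$-parallel spinor, hence smooth.

The null field $\ell_\Psi=|Z|T-Z$ is parallel as well, which means that $\nabla Z=|Z|K$. The Weitzenb\"ock formula for the Dirac-Witten operator \cite{PT}, applied to $\Psi$, gives $\mu|Z|-J(Z)=0$. So (\ref{pp}) holds, contrary to the assumption. This proves the claim.

Finally, the trace theorem for $\psi_3$, Inequality (\ref{norms}) and $d\wh\Sigma\leq W\,d\Sigma$ give
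\[
I_f(\psi)\geq c\int_\Sigma W^{-6}|\psi|_T^2\,d\Sigma\geq\frac c2\int_\Sigma W^{-8}|\psi|_\xi^2\,d\wh\Sigma .
\]
\qed

We can now treat observers of bounded size. No topological assumption is needed here.

\begin{proposition}\label{bounded}
Suppose that $(\Omega,g,K)$ is not a pp-wave. For every $\Lambda_0>0$ there is $c(\Lambda_0)>0$ such that $E(\tau)\geq c(\Lambda_0)$ for all admissible $\tau$ with $\Lambda(\tau)\leq\Lambda_0$.
\end{proposition}

\pf
Let $f$ be the solution of the Jang equation with boundary value $\tau$. By (\ref{jangreilly}) and Proposition \ref{trace}, there is $c>0$, independent of $\tau$, such that $\mathcal Q_G\geq0$ on $(\Omega,\wh g)$ for
\[
G=F+c\,W^{-8}.
\]
This function is positive by admissibility. Proposition \ref{holo} gives $\int_\Sigma G\,d\wh\Sigma\leq\M(\tau)$. From (\ref{split}) and the uniform convexity of $e$, we deduce that
\begin{equation}\label{two}
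E(\tau)\geq c\int_\Sigma\big(W^{-8}+(\phi_f-\phi_\tau)^2\big).
\end{equation}
The set on which $N+|\Delta\tau|\leq2\Lambda_0/|\Sigma|$ has area at least $|\Sigma|/2$. On this set $\phi_\tau$ is bounded in terms of $\Lambda_0$, by (\ref{minimizer}). So at each of its points, either $|\phi_f-\phi_\tau|\geq1$ or $W=N\cosh\phi_f$ is bounded in terms of $\Lambda_0$. In both cases the integrand in (\ref{two}) is at least a positive constant depending on $\Lambda_0$.
\qed

\subsection{Null Observers}

For a Morse function $\varphi$ on $\Sigma$, let $n_\varphi(t)$ be the number of components of $\{\varphi=t\}$. With $\delta=0$, the next lemma is essentially the positivity argument of \cite{AKY2}. What we need is a $\delta>0$ which does not depend on $\varphi$.

\begin{lemma}\label{null}
Under the assumptions of Theorem \ref{main}, there is $\delta>0$ such that every Morse function $\varphi$ on $\Sigma$ satisfies
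\[
\int_\Sigma\Big(\Gamma_{H+\delta}\big(|\nabla\varphi|,\Delta\varphi\big)+K(\nabla\varphi,\nu)\Big)\leq2\pi\int_\R n_\varphi(t)\,dt .
\]
\end{lemma}

\pf
\emph{Step 1.} For a $C^1$ vector field $Z$ on $\Omega$, let
\[
\mathcal P(Z)=\int_{\{Z\neq0\}}\Big(\frac{\big|\nabla Z-|Z|K\big|^2}{2|Z|}+\mu|Z|-J(Z)\Big).
\]
This functional is non-negative and positively homogeneous of degree one. Since $\nabla Z=0$ almost everywhere on $\{Z=0\}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\big\|\nabla Z-|Z|K\big\|_{L^1}^2\leq2\|Z\|_{L^1}\mathcal P(Z).
\end{equation}
A sequence with $\|Z\|_{L^1}=1$ and $\mathcal P(Z)\to0$ would thus be bounded in $W^{1,1}$, and a subsequence would converge in $L^1$ to a non-zero solution of (\ref{pp}). As in the proof of Proposition \ref{trace}, this solution would be Lipschitz and nowhere zero, hence smooth. This is excluded, so $\|Z\|_{L^1}\leq C\mathcal P(Z)$. By (\ref{CS}), the $W^{1,1}$ norm of $Z$ is also at most $C\mathcal P(Z)$. The trace theorem then provides $\delta>0$ such that
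\begin{equation}\label{delta}
\mathcal P(Z)\geq\delta\int_\Sigma|Z| .
\end{equation}

\emph{Step 2.} We use two results of \cite[Sections 3 and 4]{HKK}, where the opposite sign is taken for $K$. First, the problem
\[
\Delta_gu=(\tr K)|\nabla u|\quad\text{on }\Omega,\qquad u=\varphi\quad\text{on }\Sigma
\]
has a solution $u\in C^{2,\alpha}(\Omega)$, and almost every value of $u$ is regular. Second, if $S_t=\{u=t\}$ has Gauss curvature $\Ga_t$, then
\begin{equation}\label{HKK}
\mathcal P(\nabla u)\leq\int_{\Sigma\cap\{\nabla u\neq0\}}\big(\partial_\nu|\nabla u|-K(\nabla u,\nu)\big)+\int_\R\int_{S_t}\Ga_t\;dt .
\end{equation}

Let $t$ be a regular value of $u$ and of $\varphi$. No component of $S_t$ is a sphere. Indeed, such a sphere would bound a compact region disjoint from the connected boundary $\Sigma$, and $u$ would be constant on this region by the maximum principle. The closed components, being orientable, therefore have $\chi\leq0$. The others have $\chi\leq1$, and there are at most $n_\varphi(t)$ of them. Let $\kappa$ be the geodesic curvature of $\partial S_t$ in $S_t$. The Gauss-Bonnet and coarea formulas give
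\begin{equation}\label{GB}
\int_\R\int_{S_t}\Ga_t\;dt\leq2\pi\int_\R n_\varphi(t)\,dt-\int_\Sigma\kappa\,|\nabla\varphi| .
\end{equation}

\emph{Step 3.} On $\Sigma$, away from the critical points of $\varphi$, put
\[
q=|\nabla\varphi|,\qquad p=\partial_\nu u,\qquad s=|\nabla u|=\sqrt{p^2+q^2},\qquad\sinh\phi=-p/q,
\]
so that $s=q\cosh\phi$. Let $\{e_1,e_2\}$ be an orthonormal frame with $e_1=\nabla\varphi/q$, and let $A$ be the second fundamental form of $\Sigma$ in $\Omega$, with trace $H$. The outer conormal of $S_t$ is $(q\nu-pe_1)/s$. From this and from the equation for $u$, we find
\begin{align*}
s\,\kappa\,q&=q^2A(e_2,e_2)-p\,\nabla^2\varphi(e_2,e_2),\\
s\,\partial_\nu s&=p\,\big(s\tr K-Hp-\Delta\varphi\big)+q\,\big(e_1(p)-qA(e_1,e_1)\big).
\end{align*}
Since $\nabla^2\varphi(e_1,e_1)=e_1(q)$ and $qs\,e_1(\phi)=p\,e_1(q)-q\,e_1(p)$, subtraction gives
\[
\partial_\nu s-\kappa q-K(\nabla u,\nu)=-q(H\cosh\phi+k\sinh\phi)-\<\nabla\varphi,\nabla\phi\>-K(\nabla\varphi,\nu).
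\]
The function $q\phi$ tends to zero at the finitely many critical points of $\varphi$, and $\phi$ is integrable. Hence $\int\<\nabla\varphi,\nabla\phi\>=-\int\phi\,\Delta\varphi$. Combining (\ref{delta}), (\ref{HKK}) and (\ref{GB}), we get
\[
\int_\Sigma\Big(q\big((H+\delta)\cosh\phi+k\sinh\phi\big)-\phi\,\Delta\varphi+K(\nabla\varphi,\nu)\Big)\leq2\pi\int_\R n_\varphi(t)\,dt .
\]
The lemma follows from the definition of $\Gamma_{H+\delta}$.
\qed

\subsection{Proofs of Theorems \ref{large} and \ref{main}}

\noindent\textit{Proof of Theorem \ref{large} :} Let $\tau$ satisfy (\ref{convex}). We write $E$, $\M$, $\HH$, $\Lambda$ for the values at $\tau$. The plan is to apply Lemma \ref{null} to small perturbations of $\tau$ and to average over them, which removes the singularity of $\Gamma$ at the critical points.

\emph{Step 1: an a priori bound.} By (\ref{HH}) and (\ref{G1}), there is a constant $C_0$ such that
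\begin{equation}\label{Y}
Y:=8\pi E+C_0\Lambda\ \geq\ \M+\Lambda+\int_\Sigma|\Delta\tau|\log\Big(1+\frac{|\Delta\tau|}N\Big).
\end{equation}
Let $L\geq1$. Separating the points where $|\Delta\tau|/N\leq L$ from the others, and using $N\geq1$, we find
\begin{equation}\label{L}
\int_\Sigma\frac{|\Delta\tau|}N\leq L|\Sigma|+\frac Y{\log(1+L)} .
\end{equation}

\emph{Step 2: the perturbations.} Fix a smooth embedding $x:\Sigma\to\R^3$, scaled so that the functions $l=\<v,x\>$, for $v\in\R^3$, satisfy $|\nabla l|+|\nabla^2l|\leq|v|$. Let $0<\eps\leq1$. For $|v|\leq\eps$, put
\[
\varphi=\tau+l,\qquad q=|\nabla\varphi| .
\]
For almost every $v$, $\varphi$ is a Morse function. Denote by $\operatorname{av}$ the average over the ball $|v|\leq\eps$. At each point of $\Sigma$, the vector $\nabla l$ is then distributed in the unit disc of the tangent plane, with a density bounded by a constant $C_\eps$. The inverse of the norm is locally integrable in the plane, and $q\geq N-2$. Hence
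\begin{equation}\label{av}
\operatorname{av}(1/q)\leq C_\eps/N .
\end{equation}

\emph{Step 3: counting level curves.} View the regular level curves of $\varphi$ as closed curves on the convex surface $(\Sigma,\wh\sigma)\subset\R^3$, whose mean curvature we denote by $H_0$. Their normal curvature lies between $0$ and $H_0$. Their geodesic curvature is at most $|\wh\nabla^2\varphi|/|\wh\nabla\varphi|$ in absolute value, where hats now refer to $\wh\sigma$. By Fenchel's theorem, each of them has total curvature at least $2\pi$. The coarea formula gives
\[
2\pi\int_\R n_\varphi(t)\,dt\leq\int_\Sigma\big(H_0|\wh\nabla\varphi|+|\wh\nabla^2\varphi|\big)N\,d\Sigma .
\]
Here $|\wh\nabla\varphi|\leq1+\eps$. Moreover,
\[
\wh\nabla^2\varphi=\nabla^2\varphi-\frac{\<\nabla\tau,\nabla\varphi\>}{N^2}\nabla^2\tau=\nabla^2l+\frac{1-\<\nabla\tau,\nabla l\>}{N^2}\nabla^2\tau ,
\]
so that $N|\wh\nabla^2\varphi|\leq\eps N+(N^{-1}+\eps)|\nabla^2\tau|$. By (\ref{convex}),
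\[
|\nabla^2\tau|^2=(\Delta\tau)^2-2\det\nabla^2\tau\leq(\Delta\tau)^2+2\Ga N^2,
\]
and thus $|\nabla^2\tau|\leq|\Delta\tau|+CN$. Altogether,
\begin{equation}\label{count}
2\pi\int_\R n_\varphi(t)\,dt\leq(1+\eps)\M+C\eps\Lambda+C+\int_\Sigma\frac{|\Delta\tau|}N .
\end{equation}

\emph{Step 4: conclusion.} Let $\delta$ be given by Lemma \ref{null}. We have $N-q\leq2$ and $|\Delta l|\leq2\eps$. Applying (\ref{G2}) first in the variable $b$ and then in the variable $a$, we get
\begin{align*}
\Gamma_{H+\delta}(N,\Delta\tau)&\leq\Gamma_{H+\delta}(N,\Delta\varphi)+C\eps(1+|\Delta\tau|)\\
&\leq\Gamma_{H+\delta}(q,\Delta\varphi)+C\eps|\Delta\tau|+C+\frac{2(|\Delta\tau|+2)}q .
\end{align*}
Add $K(\nabla\tau,\nu)\leq K(\nabla\varphi,\nu)+C$, integrate over $\Sigma$ and average over $v$. On the left we use (\ref{HH}) and (\ref{G3}). On the right we use Lemma \ref{null}, (\ref{av}) and (\ref{count}). This yields
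\[
\HH+c_0\Lambda\leq\M+C\eps(\M+\Lambda)+C_\eps\Big(1+\int_\Sigma\frac{|\Delta\tau|}N\Big).
\]
By (\ref{Y}) and (\ref{L}), it follows that
\[
c_0\Lambda\leq8\pi E+\eta\,Y+C_{\eps,L},\qquad\eta=C\eps+\frac{C_\eps}{\log(1+L)} .
\]
Choose first $\eps$ and then $L$, independently of $\tau$, so that $\eta\,C_0\leq c_0/2$. Since $Y=8\pi E+C_0\Lambda$, we obtain
\[
\frac{c_0}2\,\Lambda\leq8\pi(1+\eta)E+C_{\eps,L},
\]
which is the required inequality.
\qed

\noindent\textit{Proof of Theorem \ref{main} :} With the constants of Theorem \ref{large}, let $\Lambda_0=2C/c$, and let $\tau$ be admissible. If $\Lambda(\tau)\geq\Lambda_0$, then $E(\tau)\geq\frac c2\Lambda(\tau)$. Otherwise Proposition \ref{bounded} gives $E(\tau)\geq c(\Lambda_0)\Lambda(\tau)/\Lambda_0$.
\qed

\subsection{Spheres of Zero Mass in a Plane Wave}

\noindent\textit{Proof of Theorem \ref{wave} :} The function $U$ is harmonic and its Hessian is constant and non-zero, so (\ref{brinkmann}) is a vacuum metric whose curvature vanishes nowhere. The gradient of $z$ is parallel and null. The data induced on $\Omega$ are therefore
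\[
g=dx^2+dy^2+U\,dz^2,\qquad K=\sqrt U\,\nabla^2z=-\frac{dU\otimes dz+dz\otimes dU}{2\sqrt U}.
\]
For small $\eps$, the sphere $\Sigma$ is outer untrapped.

\emph{Condition (i).} For $\tau=\lambda z$, the left-hand side of (\ref{convex}) is
\[
\Ga+\lambda^2\big(\Ga|\nabla z|^2+\det\nabla^2z\big).
\]
On the round sphere, both $\Ga$ and the bracket are equal to $1$. So, for small $\eps$, Inequality (\ref{convex}) holds for all $\lambda$. The same is true when $U$ is replaced by $U_t=1+t(U-1)$, with $0\leq t\leq1$. We fix such an $\eps$ and let $\lambda\to\infty$.

\emph{Condition (ii).} For $f=\lambda z$ on $\Omega$ we have
\[
\wh g=dx^2+dy^2+(U+\lambda^2)\,dz^2,\qquad B=\Big(\frac\lambda{\sqrt{U+\lambda^2}}-1\Big)K .
\]
The metric $\wh g$ is diagonal and $K$ has zero diagonal, so $f$ solves the Jang equation. Also $|B|_g=O(\lambda^{-2})$, and hence $|X|_{\wh g}=O(\lambda^{-2})$.

\emph{Condition (iii).} In the coordinates $(x,y,\sqrt{1+\lambda^2}\,z)$, the metric $\wh g$ differs from the Euclidean one by $O(\lambda^{-2})$ in $C^1$, and $\Sigma$ is the spheroid with semi-axes $1$, $1$ and $\sqrt{1+\lambda^2}$. This spheroid is convex, its Euclidean mean curvature satisfies $H_\lambda\geq1$, and its total mean curvature $\M_\lambda$ is $O(\lambda)$. In particular its second fundamental form is bounded by $H_\lambda$, and
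\[
F=\wh H-X(\wh\nu)=H_\lambda\big(1+O(\lambda^{-2})\big).
\]
By (\ref{F}), $\lambda z$ is admissible for large $\lambda$. Moreover,
\begin{equation}\label{physical}
\int_\Sigma F\,d\wh\Sigma=\M_\lambda+O(\lambda^{-1}).
\end{equation}

\emph{The energy.} Let $\wh\sigma_t$ be the metric induced on $\Sigma$ by $dx^2+dy^2+(U_t+\lambda^2)dz^2$. These metrics have positive curvature, join the spheroid to $\wh\sigma$, and satisfy $|\partial_t\wh\sigma_t|_{\wh\sigma_t}\leq C\lambda^{-2}$. Let $A_t$ and $\M^t$ be the second fundamental form and the total mean curvature of their isometric embeddings in $\R^3$. The variation formula \cite{WY2,MST} reads
\[
\frac d{dt}\M^t=\frac12\int_\Sigma\big\<(\tr A_t)\,\wh\sigma_t-A_t,\ \partial_t\wh\sigma_t\big\>\,d\wh\Sigma_t .
\]
Since $A_t>0$, the right-hand side is $O(\lambda^{-2})\M^t$. Therefore
\begin{equation}\label{reference}
\M(\lambda z)=\M_\lambda+O(\lambda^{-1}).
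\end{equation}
It remains to estimate the last term in (\ref{split}). We have
\[
e'(\phi_f)=-H\,\partial_\nu f+kW-\Delta\tau=-W\tr_\Sigma B=O(\lambda^{-1}).
\]
By the uniform convexity of $e$, this gives $e(\phi_f)-e(\phi_\tau)=O(\lambda^{-2})$. Together with (\ref{split}), (\ref{physical}) and (\ref{reference}), we conclude that $E(\lambda z)=O(\lambda^{-1})$. As the energy of every admissible observer is non-negative, $m_{WY}(\Sigma)=0$.
\qed

\end{document}
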